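\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{A comparison principle for the functional equation\\
of the smoothing transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(T_j)_{j\ge1}$ be nonnegative random weights with $\E\sum_jT_j^\alpha=1$.
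Alsmeyer and Mallein described all monotone solutions of
\[
 f(t)=\E\prod_{j\ge1}f(tT_j),\qquad t\ge0,
\]
through the limit of the additive martingale or, in the boundary case, of the
derivative martingale. We give a short proof of both theorems in full, including
lattice weights and infinitely many positive weights. It rests on a comparison
principle: solutions are ordered by a single upper limit at the origin. No product
martingales, stopping lines or classification of harmonic functions of a killed
random walk are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T=(T_j)_{j\ge1}$ be a sequence of nonnegative random variables. We consider the
equation
\begin{equation}\label{eq:FE}
 f(t)=\E\prod_{j\ge1}f(tT_j),\qquad t\ge0,
\end{equation}
under the standing assumption that, for some $\alpha>0$,
\begin{equation}\label{eq:standing}
 \E\,\#\{j:T_j>0\}>1\qquad\text{and}\qquad \E\sum_{j\ge1}T_j^\alpha=1.
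\end{equation}
Zero weights are omitted from all sums. For a Laplace transform $f$, equation
\eqref{eq:FE} says that $\sum_jT_jX_j$ has the same law as the i.i.d.\ variables
$X_j$, taken independent of $T$. For a survival function it says the same of
$\inf_jX_j/T_j$. Laplace transforms were treated by Durrett and Liggett \cite{DL},
Liu \cite{Liu}, and Biggins and Kyprianou \cite{BK97,BK05}, among others. Alsmeyer,
Biggins and Meiners \cite{ABM} found all monotone solutions. Alsmeyer and Mallein
\cite{AM} then gave a simpler method, which also removes an exponential moment
assumption in the boundary case. Our purpose is to prove their two main theorems by
a shorter and more elementary argument.

We keep their notation. The class $\cM$ consists of the nonincreasing,
left-continuous $f:[0,\infty)\to[0,1]$ that satisfy $f(0)=f(0+)=1$ and take some
value in $(0,1)$. Its subclass of Laplace transforms is $\cL$. The solutions of
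\eqref{eq:FE} in these classes form the sets $\cS(\cM)$ and $\cS(\cL)$.

The \emph{span} of $T$ is the largest $r>1$ such that almost surely all positive
$T_j$ lie in $r^{\Z}$, and is $r=1$ if there is no such number. For $r>1$, let
$\cH_r$ be the set of $h:(0,\infty)\to(0,\infty)$ for which $h(rt)=h(t)$ and
$h(t)t^\alpha$ is nondecreasing. Let $\cP_r$ be the subset for which $h(t)t^\alpha$
has a completely monotone derivative. Both $\cH_1$ and $\cP_1$ denote the positive
constants.

Attach independent copies $T^v$ of $T$ to the words $v\in\bigcup_{n\ge0}\N^n$. The
associated branching random walk is given by $L(\varnothing)=1$ and
$L(vj)=L(v)T^v_j$. Its additive and derivative martingales are
\[
 W_n=\sum_{|v|=n}L(v)^\alpha,\qquad Z_n=\sum_{|v|=n}L(v)^\alpha(-\log L(v)).
\]
The \emph{regular case} is the one in which
\begin{equation}\label{eq:regular}
 -\infty<\E\sum_{j\ge1}T_j^\alpha\log T_j<0
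 \qquad\text{and}\qquad \E W_1\log_+W_1<\infty .
\end{equation}
By Biggins' theorem \cite{Big,Lyons}, the almost sure limit $W$ of $W_n$ then has
mean one.

\begin{Theorem}[\cite{ABM,AM}]\label{thm:regular}
Assume \eqref{eq:standing} and \eqref{eq:regular}, and let $r$ be the span of $T$.
Then $\cS(\cM)$ consists exactly of the functions given by $f(0)=1$ and
\[
 f(t)=\E\exp(-h(t)t^\alpha W),\qquad t>0,
\]
with $h\in\cH_r$ left-continuous. The set $\cS(\cL)$ is empty if $\alpha>1$. If
$\alpha\le1$, it consists of those $f$ for which $h\in\cP_r$.
\end{Theorem}

In the \emph{boundary case} we assume instead that
\begin{equation}\label{eq:boundary}
 \E\sum_{j\ge1}T_j^\alpha\log T_j=0,\qquad
 0<\E\sum_{j\ge1}T_j^\alpha\log^2T_j<\infty,
\end{equation}
which forces $W_n\to0$ almost surely \cite{Lyons}, and that
\begin{equation}\label{eq:Z}
 Z_n\text{ converges a.s.\ to a finite limit }Z\ge0\text{ with }\Prob(Z>0)>0.
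\end{equation}
By A\"{\i}d\'ekon \cite[Prop.~A.3]{Aid}, \eqref{eq:Z} follows from
\eqref{eq:standing}, \eqref{eq:boundary} and
\begin{equation}\label{eq:Aid}
 \E W_1\log_+^2W_1+\E\widetilde X\log_+\widetilde X<\infty,\qquad
 \widetilde X=\sum_{j\ge1}T_j^\alpha\log_+(1/T_j).
\end{equation}
Chen \cite{Chen} proved that \eqref{eq:Aid} is also necessary.

\begin{Theorem}[\cite{AM}]\label{thm:boundary}
Assume \eqref{eq:standing}, \eqref{eq:boundary}, and either of \eqref{eq:Z} and
\eqref{eq:Aid}. Then the conclusions of Theorem~\ref{thm:regular} hold with $Z$ in
place of $W$.
\end{Theorem}

\begin{Rem}
The arXiv version of \cite{AM} has $\log_+T_j$ in the definition of $\widetilde X$.
We read this as a misprint for the condition of \cite{Aid,Chen} that is being quoted
there; compare \cite[Section~1]{BIM}. Our proof uses \eqref{eq:Aid} only through
\eqref{eq:Z}, without which the stated formula does not define an element of $\cM$.
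\end{Rem}

The method of \cite{AM} studies the product martingale $\prod_{|v|=n}f(tL(v))$ of an
unknown solution $f$. It bounds $f$ with the help of stopping lines and then
identifies the martingale limit. In the boundary case this requires overshoot
estimates for a killed random walk and a classification of its harmonic functions.
We instead compare $f$ directly with a known solution, in three steps.

\begin{description}
\item[1. Subharmonicity.] For any two solutions $f$ and $g$, the positive part
$(f-g)^+$, suitably normalized, is subharmonic for a random walk. It is dominated by
$1-g$, so no a priori bound on $f$ is needed.
\item[2. Comparison.] This subharmonic function vanishes as soon as it is small near
one sequence of points. Solutions are therefore ordered by a single upper limit
$\ell(f)$ at the origin, and we never have to show that the upper limit is a limit.
\item[3. Matching.] We rescale the Laplace transform of $W$ or $Z$ until it has the
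same $\ell$ as $f$, and apply the comparison in both directions.
\end{description}

Several ingredients are old. The normalization $D_f$ and the random walk below are
those of \cite{DL}. Bounding the difference of two solutions by the linearized
equation is the classical route to uniqueness when both are already known to behave
alike at zero; see \cite{Big,DL,Liu}. Taking the positive part imitates Kato's
inequality for elliptic equations, and testing against a cutoff, as in
Section~\ref{sec:RW}, is a common way to prove Liouville theorems.
Section~\ref{sec:regular} borrows from the martingale proof of the Choquet--Deny
theorem. The barrier in Lemma~\ref{lem:phi} is the usual one from \cite{BK04,Aid}.
Lemma~\ref{lem:flat} is a version of the slow variation argument of Biggins and
Kyprianou \cite{BK97,Kyp}, used also in \cite{ABM,KM}. Subharmonic functions of
linear growth, and the exact tail behavior of $Z$, were studied by Buraczewski,
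Iksanov and Mallein \cite{BIM}, who build on \cite{AM}; we use none of their results.
What we have not seen elsewhere is the comparison by upper limits and its proof
through Proposition~\ref{prop:vanish}.

Section~\ref{sec:prelim} carries out Steps 1 and 3 for both cases at once. Step 2 is
done in Section~\ref{sec:regular} for the regular case, and in Sections~\ref{sec:RW}
and~\ref{sec:boundary} for the boundary case.

\section{Preliminary results}\label{sec:prelim}

Replacing $T_j$ by $T_j^\alpha$ and $f(t)$ by $f(t^{1/\alpha})$ preserves $\cM$ and
equation \eqref{eq:FE}. It turns $r$ into $r^\alpha$, leaves $W$ unchanged, and
multiplies $Z$ by $\alpha$, a factor that can be absorbed in $h$. We therefore
\emph{assume $\alpha=1$}, except in the discussion of $\cS(\cL)$ that ends this
section. A \emph{solution} is an element of $\cS(\cM)$ or the constant $1$.

Let $(S_n)_{n\ge0}$ be the random walk with $S_0=0$ whose step $\xi$ and transition
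operator $P$ are given by
\[
 PF(x)=\E F(x+\xi)=\E\sum_{j\ge1}T_jF(x-\log T_j),\qquad F\ge0.
\]
In the regular case $0<\E\xi<\infty$. In the boundary case $\E\xi=0$ and
$0<\E\xi^2<\infty$. Write $v(k)$ for the ancestor of $v$ in generation $k$. Induction
on $n$ gives the many-to-one formula
\begin{equation}\label{eq:mto}
 \E\sum_{|v|=n}L(v)F\big(-\log L(v(k)),\,k\le n\big)=\E F(S_k,\,k\le n),\qquad F\ge0.
\end{equation}
Let $\G$ be the closed group generated by the support of $\xi$. Thus $\G=\R$ if $r=1$
and $\G=(\log r)\Z$ if $r>1$. Besides the Hewitt--Savage zero--one law, we use three
textbook facts about random walks.

\begin{itemize}
\item[(A)] (Renewal theorem \cite[XI.9]{Feller}.) If $0<\E\xi<\infty$, then
$U(I)=\sum_{n\ge0}\Prob(S_n\in I)$ is finite for bounded $I$. For each $\delta>0$,
$U([y-\delta,y])$ has a positive limit as $y\to\infty$ in $\G$.
\item[(B)] (Chung--Fuchs theorem \cite[VI.10]{Feller}.) If $\E\xi=0$, then almost
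surely the walk visits every nonempty open subset of $\G$ infinitely often.
\item[(C)] If $\E\xi=0$ and $0<\E\xi^2<\infty$, then the ladder heights have finite
mean \cite[XVIII.5]{Feller}. By Wald's identity and the elementary renewal theorem,
$\tau(x)=\inf\{n:x+S_n\le0\}$ therefore satisfies $\E|S_{\tau(x)}|\le C(1+x)$ for
$x>0$.
\end{itemize}

Put $\rho(x)=1$ in the regular case and $\rho(x)=1+x^+$ in the boundary case. For
$f:[0,\infty)\to[0,1]$ define
\[
 D_f(x)=e^x\big(1-f(e^{-x})\big),\qquad
 \ell(f)=\limsup_{x\to\infty,\ x\in\G}\frac{D_f(x)}{\rho(x)}\in[0,\infty].
\]
If $f$ is a solution, then $D_f$ is right-continuous, and $e^{-x}D_f(x)$ is
nonincreasing and at most $1$.

\begin{Lemma}\label{lem:sub}
Let $f,g$ be solutions with $\ell(g)<\infty$, and put $\Delta=(D_g-D_f)^+$. Then,
for some $C<\infty$,
\begin{equation}\label{eq:sub}
 \Delta(x)\le P\Delta(x)\qquad\text{and}\qquad
 \Delta(x)\le C\min\{e^x,\rho(x)\},\qquad x\in\G.
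\end{equation}
\end{Lemma}

\begin{proof}
Changing one factor at a time shows that, for $a_j,b_j\in[0,1]$,
\begin{equation}\label{eq:prod}
 \prod_ja_j-\prod_jb_j\le\sum_j(a_j-b_j)^+.
\end{equation}
Hence $(f-g)^+(t)\le\E\sum_j(f-g)^+(tT_j)$. Since $\Delta(x)=e^x(f-g)^+(e^{-x})$,
this is the first inequality. The second follows from $\Delta\le D_g$.
\end{proof}

Let $X=W$ in the regular case and $X=Z$ in the boundary case, and put
$\varphi(t)=\E e^{-tX}$. As $\Prob(X>0)>0$, the function $\varphi$ is continuous,
strictly decreasing and convex. In particular $D_\varphi$ is positive and
nondecreasing. The next lemma is well known, but we include its short proof.

\begin{Lemma}\label{lem:phi}
We have $\varphi\in\cS(\cM)$ and $D_\varphi\le C\rho$ for some $C<\infty$.
\end{Lemma}

\begin{proof}
Let $w(t)=t$ in the regular case and $w(t)=t\log_+(1/t)$ in the boundary case. Put
\[
 X_n(t)=\sum_{|v|=n}w(tL(v)),\qquad \psi_n(t)=\E e^{-X_n(t)}.
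\]
In the regular case $X_n(t)=tW_n$. In the boundary case $W_n\to0$, so
$X_n(t)=tZ_n-(t\log t)W_n$ for large $n$. In both cases $X_n(t)\to tX$ almost surely,
and $\psi_n\to\varphi$ pointwise.

We claim that $D_{\psi_n}\le C\rho$ with $C$ independent of $n$. In the regular case
$1-\psi_n(t)\le\E X_n(t)=t$. In the boundary case only $t=e^{-x}$ with $x>0$ needs
attention. By the maximal inequality for $(W_n)$, the probability that $tL(v)\ge1$
for some $v$ is at most $t$. On the complementary event use $1-e^{-X_n(t)}\le X_n(t)$.
With \eqref{eq:mto}, optional stopping and $\tau=\tau(x)$, this gives
\[
 D_{\psi_n}(x)\le1+\E[x+S_n;\,\tau>n]
 =1+x-\E[x+S_\tau;\,\tau\le n]\le1+\E|S_\tau|.
\]
The claim follows from (C), and it implies $D_\varphi\le C\rho$.

The branching property gives $\psi_{n+1}(t)=\E\prod_j\psi_n(tT_j)$. By
\eqref{eq:prod}, with $t=e^{-x}$,
\[
 \Big|\psi_{n+1}(t)-\E\prod_j\varphi(tT_j)\Big|
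 \le t\,\E|D_{\psi_n}-D_\varphi|(x+\xi).
\]
The right side tends to $0$ by dominated convergence, so $\varphi$ solves
\eqref{eq:FE}.
\end{proof}

We can now reduce both theorems to the following \emph{comparison principle}: for all
solutions $f$ and $g$,
\begin{equation}\label{eq:CP}\tag{CP}
 \ell(g)<\infty\ \text{ and }\ \ell(g)\le\ell(f)
 \qquad\Longrightarrow\qquad f\le g\ \text{ on }e^{\G}.
\end{equation}

\begin{Prop}\label{prop:reduce}
In either case, \eqref{eq:CP} implies all conclusions of the corresponding theorem.
\end{Prop}

\begin{proof}
Write $f_c(t)=f(ct)$ for $c>0$; this scaling preserves $\cS(\cM)$. If $a\in\G$ and
$a\ge|\log c|$, then $D_{\varphi_c}(x)=cD_\varphi(x-\log c)$ lies between
$cD_\varphi(x-a)$ and $cD_\varphi(x+a)$. Hence
$\ell(\varphi_c)=c\,\ell(\varphi)<\infty$.

Every $f\in\cS(\cM)$, and in particular $\varphi$, satisfies $0<\ell(f)<\infty$.
Indeed, if $\ell(f)=0$, comparison with the constant $1$ gives $f=1$ on the unbounded
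set $e^{\G}$, so $f\equiv1$. If $\ell(f)=\infty$, then $f\le\varphi_c$ on $e^{\G}$
for all $c$. Thus $f\le\Prob(X=0)<1$ on $e^{\G}$, contrary to $f(0+)=1$.

For $f\in\cS(\cM)$ and $t>0$ we may therefore define $h(t)\in(0,\infty)$ by
$\ell(f_t)=h(t)t\,\ell(\varphi)$. The solutions $f_t$ and $\varphi_{h(t)t}$ have the
same finite $\ell$. Applying \eqref{eq:CP} in both directions, we get
\[
 f(st)=\varphi(h(t)st),\qquad s\in e^{\G},\ t>0.
\]
The case $s=1$ is the required representation. It also shows that
$h(t)t=\varphi^{-1}(f(t))$ is nondecreasing and left-continuous. General $s$ then
gives $h(st)=h(t)$, so $h\in\cH_r$.

Conversely, let $h\in\cH_r$ be left-continuous. Then $f(t)=\varphi(h(t)t)$ lies in
$\cM$, since $h(t)t$ is monotone and tends to $0$ as $t\to0$ in $e^{\G}$. It solves
\eqref{eq:FE} because $\varphi$ does and, almost surely, $h(tT_j)=h(t)$ whenever
$T_j>0$.

To determine $\cS(\cL)$, return to general $\alpha$, so that $f=\varphi\circ B$ with
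$B(t)=h(t)t^\alpha$. A Bernstein function is a nonnegative function on $(0,\infty)$
with completely monotone derivative. Finite pointwise limits of Bernstein functions
are Bernstein, and a completely monotone function of a Bernstein function is
completely monotone \cite[Chapter~3]{SSV}. If $\alpha\le1$ and $h\in\cP_r$, then $B$
is Bernstein, and $f\in\cL$ by Bernstein's theorem.

Now suppose $f\in\cL$. For each $k\ge1$ there is $y_k\in\G$ with
$D_\varphi(y_k+k)\le(1+1/k)D_\varphi(y_k-k)$, since otherwise $D_\varphi$ would grow
exponentially. With $s_k=e^{-y_k}$ we have $B(s_k^{1/\alpha}t)=s_kB(t)$. As
$D_\varphi$ is monotone,
\[
 \frac{1-f(s_k^{1/\alpha}t)}{1-\varphi(s_k)}
 =B(t)\,\frac{D_\varphi(y_k-\log B(t))}{D_\varphi(y_k)}\longrightarrow B(t).
\]
The left side is a Bernstein function of $t$. So $B$ is Bernstein and $h\in\cP_r$.
Being concave and nonnegative, $B$ satisfies $B(s)\le sB(1)$ for $s>1$. Since
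$B(s)=s^\alpha B(1)$ for some $s>1$, we get $\alpha\le1$.
\end{proof}

\section{The regular case: proof of Theorem~\ref{thm:regular}}\label{sec:regular}

Here the function $\Delta$ of Lemma~\ref{lem:sub} is bounded, and the martingale
convergence theorem does the work.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Proposition~\ref{prop:reduce}, it suffices to take $f,g$ as in \eqref{eq:CP} and
to show that $\Delta=(D_g-D_f)^+$ vanishes at each $x\in\G$. By Lemma~\ref{lem:sub},
$\Delta(x+S_n)$ is a bounded submartingale. By the Hewitt--Savage law its almost sure
limit is a constant $\kappa$, and $\Delta(x)\le\kappa$.

Choose $y_k\to\infty$ in $\G$ with $D_f(y_k)\to\ell(f)$. Fix $\delta>0$ and let
$I_k=[y_k-\delta,y_k]$. Since $f$ is monotone, $D_f\ge e^{-\delta}D_f(y_k)$ on $I_k$.
By the strong Markov property, $(x+S_n)$ visits $I_k$ with probability at least
$U(I_k-x)/U([-\delta,\delta])$, which has a positive limit by (A). So with positive
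probability it visits infinitely many $I_k$. Along these visits
\[
 \limsup D_g\le\ell(g),\qquad
 \liminf D_f\ge e^{-\delta}\ell(f)\ge e^{-\delta}\ell(g).
\]
Hence $\kappa\le(1-e^{-\delta})\ell(g)$. Letting $\delta\to0$ gives $\Delta(x)=0$.
\end{proof}

\section{Subharmonic functions of centered random walks}\label{sec:RW}

From now on $\E\xi=0$, $0<\E\xi^2<\infty$ and $\rho(x)=1+x^+$. The function $\Delta$
may now grow linearly, and we need the following criterion.

\begin{Prop}\label{prop:vanish}
Let $\Delta:\G\to[0,\infty)$ be right-continuous and satisfy \eqref{eq:sub}. Suppose
that, for some sequence $y_k\to\infty$ in $\G$,
\begin{equation}\label{eq:small}
 \Delta(y_k+z)/y_k\longrightarrow0\qquad\text{for every }z\in\G.
\end{equation}
Then $\Delta=0$.
\end{Prop}

We first record the familiar Liouville property of a recurrent walk, in a form that
allows infinite values.

\begin{Lemma}\label{lem:liouville}
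Let $G:\G\to[0,\infty]$ satisfy $PG\le G$. If $G$ is right-continuous, or if
$e^{-x}G(x)$ is nonincreasing, then $G$ is constant.
\end{Lemma}

\begin{proof}
For each $m\in\N$, $\min\{G(S_n),m\}$ is a bounded supermartingale. So $G(S_n)$
converges almost surely in $[0,\infty]$. Fix one path along which it converges, to
$\gamma$ say, and which has the property in (B). If $\G$ is a lattice, then
$G\equiv\gamma$. If $\G=\R$, every one-sided limit of $G$ that exists equals
$\gamma$. By hypothesis $G(x)=G(x+)$ or $G(x+)\le G(x)\le G(x-)$, so again
$G\equiv\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Integrals are over $\G$, with respect to Lebesgue measure if $\G=\R$ and counting
measure otherwise. Put
\[
 K(z)=\E(\xi-z)^+-(-z)^+.
\]
Since $\E\xi=0$, this equals $\E(\xi-z)^+$ for $z\ge0$ and $\E(z-\xi)^+$ for $z\le0$.
Thus $K\ge0$, and $\E\xi^2<\infty$ gives
\begin{equation}\label{eq:int}
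 \int K(z)\,dz<\infty,\qquad \int_{z>0}z\,\Prob(\xi>z)\,dz<\infty.
\end{equation}

For $y\in\G$ with $y\ge1$, consider the cutoff
$\chi_y(x)=\big((y-x)^+-(-x)^+\big)/y$. It equals $1$ for $x\le0$, equals $0$ for
$x\ge y$, and is linear in between. We have
\[
 \E\chi_y(x-\xi)-\chi_y(x)=\frac{K(x-y)-K(x)}{y}\le\frac{K(x-y)}{y},
\]
and the left side is also at most $\Prob(\xi>x-y)$. We use the first bound for
$x\le2y$ and the second for $x>2y$. As $\int\Delta\chi_y<\infty$ by \eqref{eq:sub},
Tonelli's theorem and translation invariance give
\begin{align*}
 \int(P\Delta-\Delta)(x)\,\chi_y(x)\,dx
 &=\int\Delta(x)\big(\E\chi_y(x-\xi)-\chi_y(x)\big)\,dx\\
 &\le\int_{z\le y}\frac{\Delta(y+z)}{y}\,K(z)\,dz
   +\int_{z>y}\Delta(y+z)\,\Prob(\xi>z)\,dz .
\end{align*}
In the last line, $\Delta(y+z)/y\le3C$ in the first integral and $\Delta(y+z)\le3Cz$
in the second. By \eqref{eq:small}, \eqref{eq:int} and dominated convergence, both
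integrals tend to $0$ along $y=y_k$.

Since $P\Delta-\Delta\ge0$ and $\chi_{y_k}\to1$, Fatou's lemma shows that
$P\Delta=\Delta$ almost everywhere, which on a lattice means everywhere. If $\G=\R$,
approach any $x$ from the right through points of equality. Right-continuity and
Fatou's lemma then give $P\Delta(x)\le\Delta(x)$. By Lemma~\ref{lem:liouville},
$\Delta$ is constant, and the constant is $0$ because $\Delta(x)\le Ce^x$.
\end{proof}

\section{The boundary case: proof of Theorem~\ref{thm:boundary}}\label{sec:boundary}

To verify \eqref{eq:small}, we need to know that a lower bound for $D_f$ along a
sequence persists when the sequence is shifted.

\begin{Lemma}\label{lem:flat}
Let $f$ be a solution and let $y_k\to\infty$. Then
\[
 G(z)=\liminf_{k\to\infty}\frac{D_f(y_k+z)}{y_k}\in[0,\infty]
\]
does not depend on $z\in\G$.
\end{Lemma}

\begin{proof}
Apply the identity $1-\prod_ja_j=\sum_j(1-a_j)\prod_{i<j}a_i$ to \eqref{eq:FE} at
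$t=e^{-y_k-z}$. This gives
\[
 \frac{D_f(y_k+z)}{y_k}
 =\E\sum_{j\ge1}T_j\,\frac{D_f(y_k+z-\log T_j)}{y_k}\prod_{i<j}f(e^{-y_k-z}T_i).
\]
Each of the finite products tends to $1$ as $k\to\infty$, because $f(0+)=1$. Fatou's
lemma yields $G\ge PG$. Since $e^{-z}G(z)$ is nonincreasing,
Lemma~\ref{lem:liouville} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $f,g$ be as in \eqref{eq:CP}, and choose $y_k\to\infty$ in $\G$ with
$D_f(y_k)/y_k\to\ell(f)$. By Lemma~\ref{lem:flat}, for every $z\in\G$,
\[
 \liminf_{k\to\infty}\frac{D_f(y_k+z)}{y_k}=\ell(f)\ge\ell(g)
 \ge\limsup_{k\to\infty}\frac{D_g(y_k+z)}{y_k}.
\]
As $\ell(g)<\infty$, the right-continuous function $\Delta=(D_g-D_f)^+$ satisfies
\eqref{eq:small}. By Lemma~\ref{lem:sub} and Proposition~\ref{prop:vanish}, it
vanishes on $\G$. This is \eqref{eq:CP}, and Proposition~\ref{prop:reduce} gives the
theorem.
\end{proof}

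\end{document}
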